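\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\H{{\bf H}}
\def\R{{\bf R}}
\def\D{{\bf D}}

\begin{document}

\title{A remark on asymptotically trivial earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of \v Sari\'c's theorem that the
asymptotically conformal deformations of a hyperbolic surface are
those given by earthquakes whose measures vanish at infinity. The
proof compares the boundary map of an earthquake with one M\"obius map
at a time, and it takes no limits of measured laminations.
\end{abstract}

\maketitle

\section{Introduction}

An earthquake $E$ cuts a hyperbolic surface $M$ along a geodesic
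lamination and slides the pieces, called strata, to the left of one
another. Thurston \cite{Thu} attached two objects to it: a transverse
measure $\mu$, which records the amount of sliding, and a
homeomorphism $h$ of the unit circle $S^1$, which is the boundary map
of a lift of $E$ to the unit disk $\D$. Definitions are in Section 2.

The map $h$ is quasisymmetric exactly when $\mu$ is bounded (see
\cite{GHL}, \cite{Hu}, \cite{Sa1}, \cite{Sa2}). For $M=\D$, it is
symmetric exactly when $\mu$ vanishes at infinity (see \cite{GHL},
\cite{Hu}, \cite{Sa2}). \v Sari\'c \cite{Sa3} extended the second
statement to all geometrically infinite surfaces. Call $\mu$ {\it
asymptotically trivial} if the measure of a geodesic arc of length $1$
tends to zero as the arc leaves every compact subset of $M$. We give a
new proof of his result (see Theorem 3.1 and Corollary 3.1).

\vskip .2 cm

\noindent {\bf Theorem 1} (\v Sari\'c){\bf .} {\it The boundary map of
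an earthquake of a hyperbolic surface $M$ is the boundary map of a
lift of an asymptotically conformal quasiconformal map $M\to M_1$ if
and only if the measure of the earthquake is asymptotically trivial on
$M$.}

\vskip .2 cm

The proof in \cite{Sa3} moves a sequence of points to a fixed base
point and takes a weak* limit of the resulting measured laminations.
It rests on the convergence theorem for bounded earthquakes
\cite[Proposition 3.3]{Sa2}. That theorem in turn needs the
convergence of earthquake cocycles \cite{EM}, and the existence and
uniqueness of an earthquake with a given bounded measure. The proof
also uses the equivalence of boundedness with quasisymmetry, the
quasiconformality of the barycentric extension \cite{DE}, and the
theorem of Earle, Markovic and \v Sari\'c \cite{EMS} that this
extension preserves asymptotic conformality.

We use none of these results. From earthquake theory we take only the
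existence of $h$ and $\mu$, which is needed to state the theorem. From
quasiconformal theory we take only the classical convergence
properties of normalized maps. The main tool is the inclusion
$$
E_z([a,b])\subset h([a,b]),
$$
where $E_z$ is the M\"obius map by which $E$ acts on the stratum of
$z$, and $[a,b]$ is any counterclockwise arc starting at an ideal
point of that stratum. Applied to two arcs, it traps $E_z$ near any
almost conformal extension of $h$, and this proves one implication.
For the other, it gives an explicit lower bound (\ref{arc}) on the
length of the image of every arc. No upper bound is needed, because
barycenters behave well for injective monotone maps even when these
have jumps, and a monotone map of the circle which shortens no arc is
a rotation.

The inclusion is a form of Thurston's ``extreme left'' property
\cite{Thu}; see \cite{DS} for its meaning in anti-de Sitter geometry.
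Estimates like Lemma \ref{measure} go back to \cite{Thu} and
\cite{EM}, and leftward motion is used to bound $\mu$ in terms of $h$
in \cite{GHL}, \cite{Hu} and \cite{Sa1}. The barycenter, and its use
together with compactness, are due to Douady and Earle \cite{DE}; we
prove the small part of their theory that we need. From \cite{Sa2} and
\cite{Sa3} we keep the idea of moving the base point and of applying
the barycenter to earthquakes. Our contribution is the inequality
(\ref{arc}) and the shorter route to the theorem.

\section{Preliminaries: Earthquakes and barycenters}

Let $d$ be the hyperbolic distance in $\D$ or in the upper half-plane
$\H$, and let $M=\D/G$. We write $z\to\infty$ when the projection of
$z\in\D$ leaves every compact subset of $M$. For $z,w\in\D$, the
closed and open geodesic arcs between them are $[z,w]$ and $(z,w)$.
For $a,b\in S^1$, the counterclockwise arc from $a$ to $b$ is $[a,b]$.
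The Euclidean length of an arc $J\subset S^1$ is $|J|$.

\begin{definition}
A geodesic lamination is a closed subset of $\D$ partitioned into
complete geodesics, called leaves. Its strata are the leaves and the
components of the complement. The stratum containing $z$ is denoted by
$S_z$, and its ideal points are its accumulation points on $S^1$.
\end{definition}

Every stratum lies in the convex hull of its ideal points. In
particular:
\begin{itemize}
\item[$(*)$] a stratum which meets the open half-plane facing an arc
$J\subset S^1$ has an ideal point in $J$.
\end{itemize}

\begin{definition}
An earthquake is a bijection $E:\D\to\D$ which agrees on each stratum
$S_z$ of a geodesic lamination with a M\"obius automorphism $E_z$ of
$\D$, subject to the following condition. Each $E_z^{-1}E_w$ is the
identity, or a hyperbolic translation whose axis weakly separates
$S_z$ from $S_w$ and which moves the points of $S^1$ on the side of
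$S_w$ counterclockwise. It is an earthquake of $M$ if the lamination
is $G$-invariant and $E\gamma E^{-1}$ is M\"obius for all $\gamma\in
G$.
\end{definition}

We recall the two objects constructed in \cite{Thu} (see also
\cite{GHL}). The {\it boundary map} is the orientation-preserving
homeomorphism $h$ of $S^1$ such that $E(z)\to h(\xi)$ as $z\to\xi\in
S^1$. The {\it earthquake measure} $\mu$ is a locally finite measure
on the set of leaves, and $\mu(I)$ denotes the measure of the leaves
which meet a geodesic arc $I$ transversely. It is obtained as follows.
Subdivide $[z,w]$ by consecutive points $z=z_0,\dots,z_n=w$, and let
$\tau$ denote translation length. As the mesh tends to zero,
\begin{equation}\label{def}
\mu((z,w))\leq\lim\sum_{j=1}^n\tau(E_{z_{j-1}}^{-1}E_{z_j})
\leq\mu([z,w]).
\end{equation}
The outer terms differ only if an endpoint lies on an atom. For an
earthquake of $M$, the measure $\mu$ is $G$-invariant.

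\begin{lemma}\label{left}
If $a$ is an ideal point of $S_z$, then $h(a)=E_z(a)$, and
$E_z([a,b])\subset h([a,b])$ for every $b\in S^1\setminus\{a\}$.
\end{lemma}

\begin{proof}
The equality follows by approaching $a$ within $S_z$. For the
inclusion, post-compose $E$ so that $E_z=id$. Ideal points of strata
are dense in $S^1$ by $(*)$, so by continuity we may assume that $b$
is an ideal point of some $S_w$. Then $h(b)=E_w(b)$. Either $E_w$
fixes $b$, or $b$ lies in the open arc cut off by the axis of $E_w$ on
the side of $S_w$. That arc does not contain $a$, and $E_w$ moves $b$
counterclockwise within it. In both cases
$[a,b]\subset[a,h(b)]=h([a,b])$.
\end{proof}

\begin{lemma}\label{measure}
For all $z,w\in\D$,
$$
\mu((z,w))\leq d(E_z(z),E_w(z))\leq\mu([z,w])\cosh d(z,w).
$$
\end{lemma}

\begin{proof}
Subdivide $[z,w]$ as above and put $g_j=E_{z_{j-1}}^{-1}E_{z_j}$. The
middle term equals $d(z,g(z))$, where $g=g_1\cdots g_n$. By
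(\ref{def}), it suffices to show that
$$
\sum\tau(g_j)\leq\tau(g)\leq d(z,g(z))\leq\sum d(z,g_j(z))
\leq\cosh d(z,w)\sum\tau(g_j).
$$
The second and third inequalities are immediate. The last holds
because the axis of $g_j$ meets $[z,w]$, and a point at distance $r$
from the axis moves by at most $\tau(g_j)\cosh r$.

For the first, let $A=g_1\cdots g_{j}=E_z^{-1}E_{z_j}$ and
$B=g_{j+1}$. If neither is the identity, their axes lie weakly on
opposite sides of $S_{z_j}$, so they do not cross each other, and both
cross $[z,w]$ from right to left. If $\delta\geq0$ is the distance
between the axes, the trace of $AB$ gives
$$
\cosh\tfrac{\tau(AB)}2=\cosh\tfrac{\tau(A)}2\cosh\tfrac{\tau(B)}2
+\cosh\delta\,\sinh\tfrac{\tau(A)}2\sinh\tfrac{\tau(B)}2 .
$$
Thus $\tau(AB)\geq\tau(A)+\tau(B)$, and we conclude by induction on
$j$.
\end{proof}

Let $\mathcal{M}$ be the set of injective maps $S^1\to S^1$ which
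preserve the cyclic order. They need not be continuous. The next lemma
is the local part of the construction of Douady and Earle \cite{DE},
carried out for $\mathcal{M}$. Its last step is the sign argument
familiar from the Rad\'o-Kneser-Choquet theorem.

\begin{lemma}\label{bary}
To each $k\in\mathcal{M}$ one can assign a local diffeomorphism
$B_k:\D\to\D$ so that:
\begin{itemize}
\item[(a)] $B_{id}=id$, and $B_{\alpha k\gamma}=\alpha B_k\gamma$ for
all M\"obius automorphisms $\alpha,\gamma$ of $\D$;
\item[(b)] if $k_n,k\in\mathcal{M}$ and $k_n\to k$ pointwise, then
$B_{k_n}(0)\to B_k(0)$ and $DB_{k_n}(0)\to DB_k(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P(z,\xi)=(1-|z|^2)/|\xi-z|^2$ and
$$
U(z,w)=-\frac1{2\pi}\int_{S^1}P(z,\xi)\log P(w,k(\xi))\,|d\xi| .
$$
Along a unit speed geodesic which does not have $\eta$ as an endpoint,
the Busemann function $-\log P(\cdot,\eta)$ has positive second
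derivative, and its slope increases from $-1$ to $1$. Since $k$ is
injective, the average $U(z,\cdot)$ has these two properties along
every geodesic. Its sublevel sets are convex and contain no ray, so
they are compact. Hence it has exactly one critical point $B_k(z)$, a
nondegenerate minimum. By the implicit function theorem $B_k$ is
smooth, with $DB_k=-U_{ww}^{-1}U_{wz}$.

The identity $P(\gamma(z),\gamma(\xi))|\gamma'(\xi)|=P(z,\xi)$ gives
$B_{\alpha k\gamma}=\alpha B_k\gamma$. In particular $B_{id}$ commutes
with all M\"obius automorphisms, so it is the identity. In (b), the
corresponding functions $U$ converge in $C^2$ on compact sets by
dominated convergence. Hence their minimum points converge, and so
does $-U_{ww}^{-1}U_{wz}$ at these points.

It remains to show that $U_{wz}$ is invertible at $(z,B_k(z))$. By (a)
we may take $z=B_k(z)=0$. We have $P(z,\xi)=1+2\langle
z,\xi\rangle+O(|z|^2)$, with the Euclidean inner product. Since
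$U_w(0,0)=0$, a singular $U_{wz}(0,0)$ would give a vector $u\neq0$
such that $\varphi(\xi)=\langle u,k(\xi)\rangle$ is orthogonal in
$L^2(S^1)$ to $1$, $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$.
As $k\in\mathcal{M}$ and $\varphi$ has mean zero, there are two points
which divide $S^1$ into an arc where $\varphi>0$ and an arc where
$\varphi<0$. A real affine function $L$ vanishing on the line through
these points can be chosen with the same signs. Then $\int\varphi
L>0$, a contradiction.
\end{proof}

Finally, we recall a classical fact (see \cite[Chapter I]{Le}; one
extends the maps to the sphere by reflection). For fixed $K$, the
$K$-quasiconformal self-maps of $\H$ which fix $0$, $1$ and $\infty$
form a compact family for locally uniform convergence on $\H\cup\R$. A
sequence in this family converges to the identity if its Beltrami
coefficients tend to zero almost everywhere.

\section{Asymptotically conformal maps via images of arcs}

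\begin{definition}
A quasiconformal map $F:M\to M_1$ is asymptotically conformal if, for
each $\epsilon>0$, its Beltrami coefficient has modulus less than
$\epsilon$ almost everywhere outside some compact subset of $M$. The
measure $\mu$ is asymptotically trivial on $M$ if the supremum of
$\mu([z,w])$ over $d(z,w)=1$ tends to zero as $z\to\infty$.
\end{definition}

\begin{theorem}
Let $E$ be an earthquake of $M=\D/G$ with boundary map $h$ and measure
$\mu$. Then $h$ is the boundary map of a lift $f:\D\to\D$ of an
asymptotically conformal map $M\to M_1$ if and only if $\mu$ is
asymptotically trivial on $M$.
\end{theorem}

\begin{proof}
Suppose first that $f$ exists. We show that
$$
\Delta(z)=\max_{d(x,z)\leq2}d(E_z(x),f(x))\to0
\quad\text{as }z\to\infty .
$$
This suffices, because a closed arc $I$ of length $1$ lies in an open
arc $(z,w)$ of length $2$, and Lemma \ref{measure} gives
$\mu(I)\leq\Delta(z)+\Delta(w)$.

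Let $z_n\to\infty$. The point $z_n$ lies on a geodesic or in an ideal
triangle spanned by ideal points of $S_{z_n}$. It is therefore within
distance $1$ of a geodesic joining two such points. Choose a M\"obius
map $\gamma_n:\H\to\D$ which sends the imaginary axis to this
geodesic, with $d(\gamma_n(i),z_n)\leq1$. Choose a M\"obius map
$\alpha_n:\D\to\H$ so that $f_n=\alpha_nf\gamma_n$ fixes $0$, $1$ and
$\infty$. The $f_n$ have the same maximal dilatation, and their
Beltrami coefficients tend to zero on each compact subset of $\H$.
Hence $f_n\to id$ locally uniformly on $\H\cup\R$.

By Lemma \ref{left}, the map $\alpha_nE_{z_n}\gamma_n$ fixes $0$ and
$\infty$, so it is $x\mapsto c_nx$ with $c_n>0$. The same lemma,
applied to the arcs $[-\infty,-1]$ and $[0,1]$, gives
$$
-f_n(-1)\leq c_n\leq f_n(1)=1 .
$$
Thus $c_n\to1$, and $\Delta(z_n)\leq\max_{d(x,i)\leq3}
d(c_nx,f_n(x))\to0$.

\vskip .3 cm

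Conversely, suppose that $\mu$ is asymptotically trivial. For $R>0$
put
$$
m_R(z)=\sup_{d(z,w)\leq R}\mu([z,w]).
$$
Covering $[z,w]$ by arcs of length $1$ shows that $m_R(z)\to0$ as
$z\to\infty$. Since $m_R$ is also locally bounded and $G$-invariant,
it is bounded.

For each $z\in\D$, choose a M\"obius automorphism $\gamma_z$ with
$\gamma_z(0)=z$, and put $h_z=\gamma_z^{-1}E_z^{-1}h\gamma_z$. Given
$0<\epsilon<\pi$, choose $R$ so that the half-plane facing any arc of
length $\epsilon$ has an interior point within distance $R$ of $0$. We
claim that for all $z\in\D$ and all arcs $J\subset S^1$,
\begin{equation}\label{arc}
|h_z(J)|\geq e^{-m_R(z)\cosh R}\,(|J|-\epsilon).
\end{equation}

To prove this, replace $E$ by $\gamma_z^{-1}E_z^{-1}E\gamma_z$, so
that $z=0$, $E_0=id$ and $h_z=h$. Let $J=[c,b]$ with $|J|>\epsilon$.
By $(*)$, the initial subarc of $J$ of length $\epsilon$ contains an
ideal point $a$ of some $S_w$ with $d(0,w)\leq R$. By Lemma
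\ref{left}, $h(J)\supset E_w([a,b])$. On $S^1$ we have $|E_w'|\geq
e^{-d(0,E_w(0))}$, as for any M\"obius automorphism, and
$d(0,E_w(0))\leq m_R(0)\cosh R$ by Lemma \ref{measure}. This proves
(\ref{arc}).

Let $z_n$ be any sequence in $\D$. Lift the $h_{z_n}$ to increasing
functions on $\R$ whose values at $0$ lie in $[0,2\pi)$. By Helly's
selection theorem, a subsequence converges pointwise to a
nondecreasing function $H$ with $H(t+2\pi)=H(t)+2\pi$. Since each
$m_R$ is bounded, (\ref{arc}) shows that $H$ is strictly increasing.
So this subsequence of $h_{z_n}$ converges pointwise to some
$k\in\mathcal{M}$. If moreover $z_n\to\infty$, then (\ref{arc}) shows
that the periodic function $H(t)-t$ is nondecreasing. It is then
constant, and $k$ is a rotation.

Put $f=B_h$, and let $\sigma_1(z)\geq\sigma_2(z)$ be the singular
values of $Df(z)$ in the hyperbolic metric. By Lemma \ref{bary}(a),
$B_{h_z}=\gamma_z^{-1}E_z^{-1}f\gamma_z$. Hence
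$d(f(z),E(z))=d(B_{h_z}(0),0)$, and the $\sigma_j(z)$ are the
hyperbolic singular values of $DB_{h_z}(0)$. By the previous paragraph
and Lemma \ref{bary}(b), every sequence $z_n$ has a subsequence along
which
$$
d(f(z_n),E(z_n)),\qquad\sigma_1(z_n),\qquad1/\sigma_2(z_n)
$$
have finite limits, and these limits are $0$, $1$, $1$ if
$z_n\to\infty$. So the three functions are bounded on $\D$, and
$\sigma_1(z)/\sigma_2(z)\to1$ as $z\to\infty$.

The bound on $1/\sigma_2$ makes the pull-back of the hyperbolic metric
by $f$ complete. Thus $f$ is a covering of $\D$, hence a
diffeomorphism. It is at bounded distance from $E$, so its boundary
map is $h$ and it preserves orientation. Its dilatation
$\sigma_1/\sigma_2$ is bounded and tends to $1$ as $z\to\infty$.
Finally, for $\gamma\in G$ the map $\gamma_1=h\gamma h^{-1}$ is
M\"obius, and $f\gamma=\gamma_1f$ by Lemma \ref{bary}(a). Therefore
$f$ descends to an asymptotically conformal map of $M$ onto
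$M_1=\D/hGh^{-1}$.
\end{proof}

The theorem is also formulated in \cite[Theorem 3.1]{Sa3} in terms of
homotopies.

\begin{corollary}
Let $F:M\to M_1$ be quasiconformal, and let $E$ be an earthquake of
$M$ with the same boundary map as a lift $f_0$ of $F$. Then a bounded
homotopy joins $F$ to an asymptotically conformal map if and only if
the measure of $E$ is asymptotically trivial on $M$.
\end{corollary}

\begin{proof}
A bounded homotopy does not change the boundary map of the lift, which
gives one implication. For the other, let $f$ be given by Theorem 3.1.
The M\"obius conjugates of $ff_0^{-1}$ are uniformly quasiconformal
and fix $S^1$ pointwise, so they lie in a compact family and move $0$
by a bounded distance. Thus $d(f(z),f_0(z))$ is bounded. The geodesic
homotopy from $f_0$ to $f$ is then bounded, and it descends to $M$
because both maps conjugate each $\gamma\in G$ to $h\gamma h^{-1}$.
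\end{proof}

\begin{remark}
The map $f=B_h$ above is bi-Lipschitz, and the proof of this used only
that the functions $m_R$ are bounded. So the argument also reproves
that an earthquake with bounded measure has a quasisymmetric boundary
map.
\end{remark}

\end{document}
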